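\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}

\title{Quantal conversion rate for second-harmonic generation\\
in a trapped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Second-harmonic generation between the quadrupole and breather modes of a
trapped condensate is treated analytically beyond the hydrodynamic limit.
An exact identity shows that the matrix element built from orthogonalized
Bogoliubov modes, whose reduction by one half has been attributed to
hybridization, is not the resonant coupling. For large atom number $N$ it
exceeds that coupling by the factor $\frac{4}{21}(\mu/\hbar\omega_1)^2$. We
derive nonlinear equations for the condensate widths that contain the complete
first quantal correction, of orders $N^{-4/5}\ln N$ and $N^{-4/5}$, and obtain
the position and conversion rate of three resonances. The oblate resonance
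falls within $0.001$ of published numerical aspect ratios. The first quantal
correction to its rate is an increase of at most $2.4\%$.
\end{abstract}

\maketitle

A condensate driven in its low-lying quadrupole mode responds at twice the
driving frequency when the trap is suitably shaped \cite{oxfexp}. McPeake and
McCann \cite{mm} studied this process with numerical Bogoliubov modes. They
found that the breather hybridizes with an $l=4$ surface state, and reported a
dark state and a conversion rate half as large as the hydrodynamic estimate of
Ref.~\cite{oxfthy}. In this Letter we obtain the rate and the resonant trap
shape as explicit functions of the atom number. We first show, exactly within
Gross-Pitaevskii theory, that the matrix element used in both papers contains
terms that convert no energy. We then calculate the true coupling, with its
first quantal correction, by a boundary-layer expansion of the moving
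condensate edge. The main results are Eqs.~(\ref{identity}), (\ref{width}) and
(\ref{oblate})--(\ref{mtwo}).

Take $N$ atoms of mass $m_a$ and scattering length $a_s>0$ in a spheroidal trap
of aspect ratio $\lambda=\omega_z/\omega_r$. In units $\hbar=m_a=\omega_r=1$
the trap frequencies are $\Omega_a=(1,1,\lambda)$ for $a=x,y,z$. The wave
function has unit norm and $g=4\pi Na_s$. Throughout, $\mu$ denotes the
hydrodynamic chemical potential
\begin{equation}
\mu=\tfrac12(15\lambda Na_s)^{2/5}=(15C\lambda/64\pi)^{2/5},
\end{equation}
where $C$ is the interaction parameter of Ref.~\cite{mm}. For $\mu\to\infty$
the $m=0$ quadrupole ($\omega_1$) and the breather ($\omega_2$) satisfy
$\omega_2=2\omega_1$ at $\lambda^2=(77\pm5\sqrt{145})/36$, where
$\omega_1^2=(25\pm\sqrt{145})/12$. The $m=2$ quadrupole is resonant with the
breather at $\lambda^2=16/7$ \cite{dalfovo97,graham}.

The oblate resonance was observed near $\lambda=1.93$ \cite{oxfexp}.
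Hechenblaikner {\it et al.}\ \cite{oxfthy} applied the wave-mixing formalism of
Ref.~\cite{morgan} to it, and found a rate growing as $N^{3/5}$ at fixed pump
fraction. However, the hydrodynamic scaling equations \cite{castin,dalfovo97}
and the estimate of Graham {\it et al.}\ \cite{graham} imply $N^{-1/5}$.
Finite-$N$ effects have been included through Gaussian \cite{jibbouri} and
self-similar \cite{marinica} trial functions, which prescribe the density
profile. Systematic expansions exist for the ground state \cite{edge,fetter}
and, with logarithmic accuracy, for the linear frequencies \cite{zambelli}. We
know of none for the nonlinear coupling.

We begin by identifying that coupling. Let $\phi=\sqrt{n_0}$ be the ground
state, with exact chemical potential $\mu_0$, and let
$L=-\frac12\nabla^2+V_{\rm trap}+gn_0-\mu_0$, so that $L\phi=0$. For real
Bogoliubov modes with $(u_i,u_j)-(v_i,v_j)=\delta_{ij}$, introduce the density
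and phase amplitudes $\rho_j=\phi(u_j+v_j)$ and $s_j=(u_j-v_j)/2\phi$. They obey
\begin{equation}
L(\phi s_j)=\frac{\omega_j\rho_j}{2\phi},\qquad
(L+2gn_0)\frac{\rho_j}{\phi}=2\omega_j\phi s_j .
\label{bdg}
\end{equation}
A pump $b_1u_1e^{-i\omega_1t}+b_1^*v_1e^{i\omega_1t}$ generates the harmonic
$b_1^2Ue^{-2i\omega_1t}+b_1^{*2}Ve^{2i\omega_1t}$. At second order the
Gross-Pitaevskii equation gives
\begin{align*}
2\omega_1U&=(L+gn_0)U+gn_0V+g\phi(u_1^2+2u_1v_1),\\
-2\omega_1V&=(L+gn_0)V+gn_0U+g\phi(v_1^2+2u_1v_1).
\end{align*}
Projection on mode $j$ yields $(u_j,U)-(v_j,V)=-G_j/\Delta_j$, where
$\Delta_j=\omega_j-2\omega_1$ and
\begin{align}
G_j&=g\!\int\!\phi\,[u_j(u_1^2+2u_1v_1)+v_j(v_1^2+2u_1v_1)]\nonumber\\
&=g\!\int\!\Big[\frac{3\rho_j\rho_1^2}{4n_0}
+n_0(2\rho_1s_1s_j-\rho_js_1^2)\Big].
\label{G}
\end{align}
This is the usual Beliaev vertex \cite{beliaev}. On resonance the pole becomes
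secular growth, $i\dot b_j=G_jb_1^2$, and the conversion time as defined in
Refs.~\cite{oxfthy,mm} is $T=|\sqrt2\,G_jb_1(0)|^{-1}$.

Those papers use instead $\tilde G_j=gM_{1j}/2$, the same integral evaluated
after the modes are made orthogonal to $\phi$. That step leaves $\rho_j$
unchanged and replaces $s_j$ by $\tilde s_j=s_j-c_j$, with $c_j=\int n_0s_j$.
Define
\[
P_{ij}=\int n_0\tilde s_i\tilde s_j,\qquad
Q_{ij}=\int\frac{\rho_i\rho_j}{4n_0}.
\]
Take the scalar product of the second of Eqs.~(\ref{bdg}) with $\phi$ and with
$\phi\tilde s_i$, and use the first. The results are
\[
g\!\int\! n_0\rho_j=\omega_jc_j,\qquad
g\!\int\! n_0\rho_j\tilde s_i=\omega_jP_{ij}-\omega_iQ_{ij}.
\]
Substituting $s=\tilde s+c$ in Eq.~(\ref{G}) then gives, for any $N$,
\begin{align}
\tilde G_j=G_j&+2(\omega_j-\omega_1)c_1(P_{1j}+Q_{1j})\nonumber\\
&-2\omega_1c_j(P_{11}-Q_{11})+\Delta_jc_jc_1^2 .
\label{identity}
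\end{align}
The two quantities differ even at $\Delta_j=0$. An orthogonal basis is
legitimate, but the condensate amplitude in that basis oscillates at $\omega_1$
and $2\omega_1$ and drives mode $j$ resonantly. The two-mode equations of
Refs.~\cite{oxfthy,mm} omit this drive.

The axial dipole mode provides a test. It is in second-harmonic resonance with
the breather near $\lambda^2=3/2$. Rigid oscillation of the cloud is an exact
solution at any amplitude, so there is no conversion and $G_2=0$. For this pump
$\rho_1=-\partial_zn_0/\sqrt{2\lambda}$, $s_1=z\sqrt{\lambda/2}$ and $c_1=0$.
Equation (\ref{identity}) gives $\tilde G_2=-\frac12c_2\,g\int n_0^2$, which
would predict conversion.

To find $G_2$ at large $N$ we avoid the integral (\ref{G}), whose leading terms
cancel on resonance and whose first term diverges at the hydrodynamic edge. We
work with the true root-mean-square widths of $\psi=\sqrt n\,e^{i\theta}$.
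Define $w_a(t)$ by
\[
\int nx_a^2=E_0w_a^2/\Omega_a^2,\qquad E_0=2\mu/7,
\]
and put $B=w_xw_yw_z$, $y_a=\Omega_ax_a/(\sqrt{2\mu}\,w_a)$ and
$W=\mu(1-y^2)/B$. With $W_+=\max(W,0)$, the parabola $W_+/g$ has the same norm
and second moments as $n$. Hence $\int Wn=\int W_+^2/g=2E_0/B$. The virial
identities
\begin{align*}
\frac{d}{dt}\int nx_a^2&=2\int nx_a\partial_a\theta,\\
\frac12\frac{d^2}{dt^2}\int nx_a^2&=
\int\Big(|\partial_a\psi|^2-\Omega_a^2x_a^2n+\frac g2n^2\Big)
\end{align*}
therefore take the exact form
\begin{equation}
E_0\Big(\frac{w_a\ddot w_a}{\Omega_a^2}+w_a^2-\frac1B\Big)=2T_a+D+R_a ,
\label{virial}
\end{equation}
where
\begin{align*}
T_a&=\tfrac12\int(\partial_a\sqrt n)^2,\\
D&=\int\big(\tfrac12gn^2-Wn+W_+^2/2g\big),\\
R_a&=\int n\,(\partial_a\theta-x_a\dot w_a/w_a)^2 .
\end{align*}
Without its right-hand side, Eq.~(\ref{virial}) is the hydrodynamic scaling
equation \cite{castin}. In the bulk, the integrands of $D$ and $R_a$ are
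squares of the departures from the scaling solution. Those departures have
relative order $\mu^{-2}\ln\mu$, so they drop out of the first correction and
need not be calculated. Only the edge layer is required.

Removing the scaling phase $\sum_a\dot w_ax_a^2/2w_a$ and a global phase from
$\psi$ leaves, with $W$ taken at leading order,
\begin{equation}
i\big(\partial_t+\bm v\!\cdot\!\nabla+\tfrac12\nabla\!\cdot\!\bm v\big)\hat\psi
=\big(-\tfrac12\nabla^2-W+g|\hat\psi|^2\big)\hat\psi .
\label{comoving}
\end{equation}
The flow $v_a=x_a\dot w_a/w_a$ carries the surface $W=0$ with it. Near that
surface let $F=|\nabla W|$ and $d=(2F)^{-1/3}\propto\mu^{-1/6}$, and let $Xd$
be the outward distance. The operators on the right of Eq.~(\ref{comoving}) are
of order $d^{-2}$, while the one on the left is of order unity. The layer thus
has the profile $\hat\psi=(2Fd/g)^{1/2}q(X)$, with
\[
q''=Xq+2q^3,\qquad q(\infty)=0,
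\]
and $q^2=-X/2+O(X^{-2})$ as $X\to-\infty$. This Hastings-McLeod solution is
familiar from the static edge \cite{edge}, and has been used for the edge of an
expanding Fermi gas \cite{kuznetsov}.

For real $\hat\psi$ the left side of Eq.~(\ref{comoving}) is imaginary. At
first order it therefore produces only a phase, with a relative velocity
$O(d)$. This contributes $O(Fd^4/g)$ per unit area to $R_a$, whereas the terms
retained below are of order $F/g$. The reaction of this flow on the density,
and the curvature of the surface, enter at the same relative order
$d^4\propto\mu^{-2/3}$. We neglect all three.

The layer integrals can be done exactly. The function $H=q'^2-Xq^2-q^4$
satisfies $H'=-q^2$ and
\[
(XH-qq')'=-3(Xq^2+q^4).
\]
As $X\to-\infty$, $H\simeq X^2/4-1/(8X)$ and $qq'\to-1/4$. Thus, for large $S$,
\begin{equation}
\int_{-S}^\infty(Xq^2+q^4)\,dX=-\frac{S^3}{12}+\frac1{24}+o(1).
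\label{int1}
\end{equation}
The integral of $H$ is minus the logarithm of the Tracy-Widom distribution,
whose asymptotic form is known rigorously \cite{dik}:
\begin{equation}
\int_{-S}^\infty\! H\,dX=\frac{S^3}{12}+\frac{\ln S}8-\frac{\ln2}{24}
-\zeta'(-1)+o(1).
\label{int2}
\end{equation}
Per unit area, $D$ is $F/g$ times the sum of (\ref{int1}) and $S^3/12$, that
is, $F/24g$. The kinetic energy per unit area is $(F/g)\int q'^2dX$. Adding
(\ref{int1}) and (\ref{int2}) gives
\[
\int_{-S}^\infty\! q'^2dX\to\frac18\ln\frac Sc,\quad
\ln c=8\zeta'(-1)+\frac{\ln2-1}3 .
\]
So $T_a$ is the hydrodynamic integral $\int(\partial_aW)^2/8gW$, stopped a
distance $cd$ inside the edge. The value $c=0.24035$ agrees with the numerical
constant for the static edge \cite{edge,fetter}.

Let $\langle\cdot\rangle$ be the average over directions $\bm\nu=\bm y/y$, and
set $\kappa_a=\Omega_a^2\nu_a^2/w_a^2$ and $\kappa=\sum_a\kappa_a$. The cutoff
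lies at $1-y_c^2=c(\kappa B/\mu^2)^{1/3}$. Radial integration for $T_a$, and
Gauss's theorem for $D$, give
\[
T_a=\frac{15}{16\mu}\Big\langle\kappa_a\Big[\ln\frac4{1-y_c^2}-\frac83\Big]
\Big\rangle,\qquad D=\frac{5\langle\kappa\rangle}{16\mu}.
\]
Equation (\ref{virial}) now closes:
\begin{equation}
\frac{w_a\ddot w_a}{\Omega_a^2}+w_a^2-\frac1B
=\epsilon\big\langle2\kappa_a[\ell-1-\ln(\kappa B)]+\kappa\big\rangle ,
\label{width}
\end{equation}
where $\epsilon=35/(32\mu^2)$ and
\[
\ell=\ln(32\mu^2)-24\zeta'(-1)-6=\ln\mu^2+1.43584 .
\]
This holds at finite amplitude, provided no other mode is excited initially or
resonantly. The neglected terms are $O(\mu^{-8/3})$. It is a matched asymptotic
result, and we do not claim a rigorous bound on the remainder.

Equation (\ref{width}) follows from the Lagrangian
\begin{equation}
{\cal L}=E_0\Big[\sum_a\Big(\frac{\dot w_a^2}{2\Omega_a^2}-\frac{w_a^2}2\Big)
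-\frac1B-\epsilon\Phi\Big],
\end{equation}
with $\Phi=\langle\kappa[\ell-\ln(\kappa B)]\rangle$. Since
$E_0\epsilon\Phi=\sum_aT_a+D$, its energy is the Gross-Pitaevskii energy to the
same order. This fixes the normalization of the amplitudes $b_j$.

Consider first $\epsilon=0$, and write $w_a=1+\xi_a$. The normal modes
$\bm\xi_j$, with $\sigma_j=\sum_a\xi_{ja}$, satisfy
\begin{equation}
\frac{\omega_j^2\xi_{ja}}{\Omega_a^2}=2\xi_{ja}+\sigma_j,\quad
2\bm\xi_i\!\cdot\!\bm\xi_j+\sigma_i\sigma_j=\delta_{ij}.
\label{modes}
\end{equation}
The third derivative of $1/B$ along three modes is
\begin{align*}
Y_{ijk}=-\Big(&\sigma_i\sigma_j\sigma_k+\sigma_i\,\bm\xi_j\!\cdot\!\bm\xi_k
+\sigma_j\,\bm\xi_i\!\cdot\!\bm\xi_k\\
&+\sigma_k\,\bm\xi_i\!\cdot\!\bm\xi_j+2\sum_a\xi_{ia}\xi_{ja}\xi_{ka}\Big).
\end{align*}
A mode of energy $\omega_j|b_j|^2$ has displacement
$(\omega_j/2E_0)^{1/2}(b_je^{-i\omega_jt}+{\rm c.c.})\bm\xi_j$. On resonance
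the coefficient of $b_1^{*2}b_2$ in the energy is therefore
\begin{equation}
G_2=\omega_1^{3/2}Y_{112}/(4\sqrt{E_0}).
\label{GY}
\end{equation}
For $\omega_2=2\omega_1$, Eq.~(\ref{modes}) implies
$6\xi_{1a}\xi_{2a}=\sigma_2\xi_{1a}-4\sigma_1\xi_{2a}$. Multiplying by
$\xi_{1a}$, summing, and using orthonormality, we get $Y_{112}=-2\sigma_2/3$.
The hydrodynamic coupling is then
\begin{equation}
G^h=-\sigma_2\,(7\omega_1^3/72\mu)^{1/2}.
\label{Gh}
\end{equation}
Here $\sigma_2^2=(89\mp\sqrt{145})/180$ at the two $m=0$ resonances and
$\sigma_2^2=1/2$ at $\lambda^2=16/7$. We take $\sigma_2>0$.

In the same limit
\[
s_j=\Big(\frac{7\mu}{4\omega_j}\Big)^{1/2}
\sum_a(2\xi_{ja}+\sigma_j)\big(y_a^2-\tfrac15\big).
\]
The moments $\int n_0y_a^2=1/7$ and $\int n_0y_a^2y_b^2=(1+2\delta_{ab})/63$
give
\[
c_j=-\sigma_j\Big(\frac{\mu}{7\omega_j}\Big)^{1/2},\qquad
P_{ij}=\frac{\mu\,\delta_{ij}}{9\omega_j}+\frac59c_ic_j ,
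\]
and $Q_{ij}$ is negligible. On resonance Eq.~(\ref{identity}) becomes
\begin{equation}
\tilde G_2\simeq-\frac29\mu c_2=-\frac4{21}\Big(\frac\mu{\omega_1}\Big)^2G^h .
\label{ratio}
\end{equation}
This is precisely the resonant formula of Ref.~\cite{oxfthy}. In the scaled
form $m_{12}=2\mu\lambda^{-5/6}M_{12}$ it equals $0.0276$ at the oblate
resonance, the benchmark $0.028$ of Ref.~\cite{mm}. That benchmark thus consists
entirely of the extra terms in Eq.~(\ref{identity}). At $C=1000$ the true
coupling contributes $-0.008$ in these units, about half the difference between
$0.028$ and the numerical value $0.013$. We have not calculated the finite-$N$
change of the extra terms, since it has no bearing on the rate.

We turn to the quantal correction. Let $\kappa^0_a$ be the value of $\kappa_a$
at $w_a=1$, and define
\[
\tau_a=\langle\kappa_a^0(\ell-1-\ln\kappa^0)\rangle,\qquad
J_n=\langle\kappa^0(\kappa_z^0/\kappa^0)^n\rangle .
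\]
With $\chi=\ln(\kappa B/\kappa^0)$ we have identically
\begin{align}
\Phi&=\sum_a\tau_a/w_a^2+J_0/B+\Psi,\nonumber\\
\Psi&=-B^{-1}\langle\kappa^0(\chi e^\chi-e^\chi+1)\rangle .
\end{align}
The first two terms describe a rigidly scaled ground state. The term $\Psi$ is
the energy released as the edge adjusts its thickness, which a self-similar
trial function misses. Its first derivatives vanish at $w_a=1$. The next ones,
along the modes, are $\Psi_{ij}=-\langle\kappa^0\chi_i\chi_j\rangle$ and
\begin{align*}
\Psi_{112}=-\big\langle\kappa^0(&2\chi_1^2\chi_2+\chi_{11}\chi_2
+2\chi_{12}\chi_1\\
&-\sigma_2\chi_1^2-2\sigma_1\chi_1\chi_2)\big\rangle .
\end{align*}
Here, with $\overline f=\sum_a\kappa_a^0f_a/\kappa^0$,
\[
\chi_j=\sigma_j-2\overline{\xi_j},\quad
\chi_{ij}=-\bm\xi_i\!\cdot\!\bm\xi_j+6\,\overline{\xi_i\xi_j}
-4\,\overline{\xi_i}\;\overline{\xi_j}.
\]

All the averages are elementary. Put $h=\lambda^2-1$,
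$A_0=\arctan(\sqrt h)/\sqrt h$ (continued analytically for $h<0$), and
$A_n=[(2n-1)^{-1}-A_{n-1}]/h$. Then
\begin{gather*}
\langle\nu_z^{2n}\ln\kappa^0\rangle=(\ln\lambda^2-2hA_{n+1})/(2n+1),\\
J_0=(2+\lambda^2)/3,\qquad J_1=\lambda^2/3,\\
J_2=\lambda^4A_2,\qquad J_3=\lambda^4(5\lambda^2A_2-1)/2h .
\end{gather*}

To first order the equilibrium widths are
$\bar w_a^2=(E/E_0)(1+2\epsilon\tau_a)$, where
\[
E/E_0=1+\tfrac25\epsilon\big(J_0-\textstyle\sum_a\tau_a\big).
\]
Set $w_a=\bar w_a(1+\xi_a)$ and take the factor $E$ out of ${\cal L}$. The
stiffness, inertia and cubic coefficient then change by
\begin{align*}
\delta K_{ij}&=8\epsilon\sum_a\tau_a\xi_{ia}\xi_{ja}+\epsilon\Psi_{ij},\\
\delta I_{ij}&=2\epsilon\sum_a\frac{\tau_a}{\Omega_a^2}\xi_{ia}\xi_{ja}
-\frac{\delta(\lambda^2)}{\lambda^4}\xi_{iz}\xi_{jz},\\
\delta Y&=-24\epsilon\sum_a\tau_a\xi_{1a}^2\xi_{2a}+\epsilon\Psi_{112},
\end{align*}
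where we allow for a shift of the aspect ratio. The frequency shifts are
\begin{equation}
\delta\omega_j^2/\omega_j^2=\delta K_{jj}-\omega_j^2\delta I_{jj}.
\label{shift}
\end{equation}
Equating them for $j=1$ and $2$ maintains the resonance and fixes
$\delta(\lambda^2)$. The normalized modes change by
$\delta\bm\xi_j=\sum_iZ_{ji}\bm\xi_i$, with $Z_{jj}=-\delta K_{jj}/2$ and
\[
Z_{ji}=\frac{\omega_i^2(\delta K_{ij}-\omega_j^2\delta I_{ij})}
{\omega_j^2-\omega_i^2}\qquad(i\ne j).
\]
Varying Eq.~(\ref{GY}), with $E$ in place of $E_0$, gives
\begin{align}
\frac{\delta G}{G^h}={}&\frac{3\,\delta\omega_1^2}{4\omega_1^2}
+\frac\epsilon5\Big(\sum_a\tau_a-J_0\Big)\nonumber\\
&+\frac{\delta Y+\sum_i(2Z_{1i}Y_{i12}+Z_{2i}Y_{11i})}{Y_{112}},
\label{dG}
\end{align}
where $i$ runs over the three solutions of Eq.~(\ref{modes}).

\begin{table}
\caption{Evaluation of Eqs.~(\ref{shift}) and (\ref{dG}). With
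$\tau_r=\tau_x=\tau_y$, the results are written as
$\delta(\lambda^2)=\epsilon(\alpha_r\tau_r+\alpha_z\tau_z+\alpha_0)$ and
$\delta G/G^h=\epsilon(\beta_r\tau_r+\beta_z\tau_z+\beta_0)$.}
\label{tab:coef}
\begin{ruledtabular}
\begin{tabular}{lrrr}
 & oblate & prolate & $m=2$\\ \hline
$\lambda^2$ & $3.8113$ & $0.4664$ & $2.2857$\\
$\tau_r-\ell/3$ & $-0.4610$ & $-0.2926$ & $-0.4026$\\
$\tau_z-\lambda^2\ell/3$ & $-2.4703$ & $-0.0922$ & $-1.1826$\\
$J_2$ & $1.0168$ & $0.0725$ & $0.5578$\\
$J_3$ & $0.8626$ & $0.0454$ & $0.4474$\\
$\Psi_{11}$ & $-1.1131$ & $-0.1986$ & $-0.2313$\\
$\Psi_{12}$ & $0.3455$ & $-0.0153$ & $0$\\
$\Psi_{22}$ & $-0.1711$ & $-0.0369$ & $-0.0884$\\
$\Psi_{112}$ & $1.8448$ & $0.1059$ & $-0.1117$\\ \hline
$\alpha_r$ & $3.1651$ & $-0.3874$ & $320/49$\\
$\alpha_z$ & $1.6793$ & $-0.8274$ & $-32/49$\\
$\alpha_0$ & $-4.4722$ & $0.0940$ & $-0.4198$\\ \hline
$\beta_r$ & $-1.2275$ & $-0.2725$ & $-79/90$\\
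$\beta_z$ & $1.4383$ & $-2.1050$ & $-31/45$\\
$\beta_0$ & $-3.5424$ & $-0.1179$ & $0.2025$
\end{tabular}
\end{ruledtabular}
\end{table}

The intermediate values are listed in Table~\ref{tab:coef}. For the oblate
resonance we find
\begin{align}
\lambda_r^2&=3.8113+\epsilon(3.188\,\ell-10.080),\nonumber\\
|G_2|&=0.4748\,\mu^{-1/2}[1+\epsilon(1.418\,\ell-6.530)].
\label{oblate}
\end{align}
For the prolate resonance,
\begin{align}
\lambda_r^2&=0.4664-\epsilon(0.258\,\ell-0.284),\nonumber\\
|G_2|&=0.2475\,\mu^{-1/2}[1-\epsilon(0.418\,\ell-0.156)].
\label{prolate}
\end{align}
For a standing $m=2$ pump, of the form $x^2-y^2$,
\begin{align}
\lambda_r^2&=16/7+\epsilon(1.679\,\ell-2.277),\nonumber\\
|G_2|&=0.3708\,\mu^{-1/2}[1-\epsilon(0.817\,\ell-1.371)].
\label{mtwo}
\end{align}
In each case $\mu$ is evaluated at the corrected $\lambda_r$.

\begin{table}
\caption{Comparison with the numerical Bogoliubov results of Ref.~\cite{mm}.
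The frequencies refer to $\lambda=1$. The column ``rigid'' omits $\Psi$.}
\label{tab:comp}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $C$ & hydrodynamic & rigid & present & Ref.~\cite{mm}\\ \hline
$\lambda_r$ & 1000 & 1.952 & 2.012 & 1.989 & 1.989\\
 & 2000 & 1.952 & 1.992 & 1.979 & 1.980\\
$\omega_1$ & 1000 & 1.414 & 1.476 & 1.470 & 1.481\\
 & 2000 & 1.414 & 1.455 & 1.452 & 1.457\\
$\omega_2$ & 1000 & 2.2361 & 2.2159 & 2.2132 & 2.2101\\
 & 2000 & 2.2361 & 2.2228 & 2.2213 & 2.2195
\end{tabular}
\end{ruledtabular}
\end{table}

The linear part of the theory can be tested against earlier work. For a
spherical trap Eq.~(\ref{shift}) gives
\[
\omega_1^2=2+\tfrac43\epsilon\big(\ell-\tfrac75\big),\qquad
\omega_2^2=5-\tfrac23\epsilon\big(\ell-\tfrac12\big).
\]
Both logarithms, and the breather constant, agree with the compressibility sum
rule of Ref.~\cite{zambelli}. (Our quadrupole constant corresponds to
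$e^{1/10}$ in place of the factor $e^{3/5}$ printed there. Expanding Eqs.~(D1)
and (D2) of that paper about $\lambda=1$ also gives $e^{1/10}$.)

Table~\ref{tab:comp} compares our formulas, which have no adjustable parameter,
with Ref.~\cite{mm}. They account for $84$--$89\%$ of the spherical frequency
shifts, and the fraction rises with $C$. The resonance position is reproduced
to $0.001$, which is better than the order of the expansion guarantees. Rigid
scaling happens to be closer for $\omega_1$ at these atom numbers, but it
overestimates the resonance shift by roughly $40$--$60\%$.

The correction to the rate in Eq.~(\ref{oblate}) lies between $0$ and $2.4\%$
for all $\mu\ge5$, with its maximum at $\mu\approx8$. For $C=1000$,
$\omega_r=2\pi\times126$~Hz and $|b_1(0)|^2=0.05$ we obtain $T=22$~ms.
Reference \cite{mm} gives $14.6$~ms (quantal) and $6.8$~ms (hydrodynamic). For
$1.5\times10^4$ atoms of $^{87}$Rb at $120$~Hz and the same pump we obtain
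$30$~ms, against $3.7$~ms in Ref.~\cite{oxfthy}. In the experiment the harmonic
was already present after about $30$~ms of driving, which does not distinguish
these values. The dependence on atom number would, since we predict
$T\propto N^{1/5}$ instead of $N^{-3/5}$.

It remains to consider the surface modes. In the hydrodynamic limit the scaling
solution keeps the density parabolic at all times. No other mode grows
secularly, so the resonant coupling of the pump to every such mode vanishes
relative to $G^h$. Off resonance $G_j$ is nevertheless large. With
$g\rho_j=\omega_js_j$, the leading part of Eq.~(\ref{G}) is \cite{oxfthy}
\[
G_j\simeq-\Delta_j\int n_0s_1^2s_j .
\]
The induced amplitude $-G_j/\Delta_j$ has no pole. It is just the projection on
mode $j$ of the term $-\phi\theta^2/2$ in the pump's own wave function
$\phi e^{i\theta}$, and it does not represent a surface wave in the density.
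More generally, the change of variable $b_j\to b_j-\gamma
b_1^2e^{i\Delta_jt}$ shifts $G_j$ by $\gamma\Delta_j$ for any $\gamma$. The
avoided crossings of Ref.~\cite{mm} are physical, but the position of an
off-resonant zero of the coupling, such as the dark state at $\lambda=1.65$,
depends on the choice of amplitudes.

Hybridization does change the rate strongly if a crossing coincides with the
resonance. This does not happen in the limit $N\to\infty$. On the leading
monomials $r^{2p}z^{2k}$, $p+k=n$, of an even $m=0$ mode, the hydrodynamic wave
operator is tridiagonal. Its diagonal entries are $2p(p+1)+\lambda^2k(2k+1)$,
and the products of its off-diagonal pairs are $2p^2\lambda^2(k+1)(2k+1)$.
After symmetrization it is ${\rm diag}(2p+2\lambda^2k)$ plus non-negative
$2\times2$ blocks. Hence $\omega^2\ge2n\min(1,\lambda^2)$, and only a few $n$
need be examined. The breather values $\omega_2^2=12.35$, $4.32$ and $8$ of
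Eqs.~(\ref{oblate})--(\ref{mtwo}) lie in the gaps $(11.6,15.6)$, $(3.9,5.2)$
and $(6.1,9.2)$, respectively.

At the oblate resonance the level at $11.6$ is the $l=6$ mode, which lies above
the breather for $C=1000$ \cite{mm}. It must therefore pass through the
resonance at some larger $N$, which we have not located. Near that point, to
leading order, the two hybrids share the coupling (\ref{oblate}) as
$G_2\cos\vartheta$ and $G_2\sin\vartheta$, where $\vartheta$ is their mixing
angle.

In conclusion, the second-harmonic conversion rate at fixed pump fraction falls
as $N^{-1/5}$. Its first quantal correction at the observed resonance is a
small increase, and the reported factor of one half compares two values of a
quantity that is not the rate. The main quantal effect is a displacement of the
resonance, whose size depends on the relaxation of the condensate edge. The
$m=2$ resonance, proposed in Ref.~\cite{mm} as a case of strong hybridization,
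offers a further test. Axial symmetry prevents the degenerate $m=4$ mode from
mixing linearly with the breather. The scaling solution shows that its resonant
coupling to the pump also vanishes in the hydrodynamic limit, in contrast to
the bulk estimate of Ref.~\cite{graham}. Conversion there should proceed to the
breather, at the rate given by Eq.~(\ref{mtwo}).

\begin{thebibliography}{99}
\bibitem{oxfexp} G. Hechenblaikner {\it et al.}, Phys. Rev. Lett. {\bf 85}, 692
(2000).
\bibitem{mm} D. McPeake and J. F. McCann, arXiv:cond-mat/0303058; Phys. Rev. A
{\bf 68}, 053610 (2003). Numerical values are quoted from the preprint.
\bibitem{oxfthy} G. Hechenblaikner, S. A. Morgan, E. Hodby, O. M. Marag\`o, and
C. J. Foot, Phys. Rev. A {\bf 65}, 033612 (2002); arXiv:cond-mat/0105394,
Eqs.~(48)--(51).
\bibitem{dalfovo97} F. Dalfovo, C. Minniti, and L. P. Pitaevskii, Phys. Rev. A
{\bf 56}, 4855 (1997).
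\bibitem{graham} R. Graham, D. F. Walls, M. J. Collett, M. Fliesser, and
E. M. Wright, Phys. Rev. A {\bf 57}, 503 (1998).
\bibitem{morgan} S. A. Morgan, S. Choi, K. Burnett, and M. Edwards, Phys. Rev.
A {\bf 57}, 3818 (1998).
\bibitem{castin} Y. Castin and R. Dum, Phys. Rev. Lett. {\bf 77}, 5315 (1996);
Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A {\bf 54}, R1753
(1996).
\bibitem{jibbouri} H. Al-Jibbouri, I. Vidanovi\'c, A. Bala\v{z}, and
A. Pelster, arXiv:1208.0991.
\bibitem{marinica} D. C. Marinica {\it et al.}, arXiv:2609.13497.
\bibitem{edge} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A
{\bf 54}, 4213 (1996); E. Lundh, C. J. Pethick, and H. Smith, Phys. Rev. A
{\bf 55}, 2126 (1997).
\bibitem{fetter} A. L. Fetter and D. L. Feder, Phys. Rev. A {\bf 58}, 3185
(1998).
\bibitem{zambelli} F. Zambelli and S. Stringari, arXiv:cond-mat/0107464.
\bibitem{beliaev} L. P. Pitaevskii and S. Stringari, Phys. Lett. A {\bf 235},
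398 (1997); S. Giorgini, Phys. Rev. A {\bf 57}, 2949 (1998).
\bibitem{kuznetsov} E. A. Kuznetsov, M. Yu. Kagan, and A. V. Turlapov, Phys.
Rev. A {\bf 101}, 043612 (2020).
\bibitem{dik} P. Deift, A. Its, and I. Krasovsky, Commun. Math. Phys.
{\bf 278}, 643 (2008); J. Baik, R. Buckingham, and J. DiFranco, Commun. Math.
Phys. {\bf 280}, 463 (2008).
\end{thebibliography}

\end{document}
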